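# Coercivity of the combined potential operator for high frequency scattering by convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard combined potential operator for sound-soft scattering, with the usual coupling parameter $\eta=k$, is coercive on $L^2$, uniformly for large wavenumbers $k$, for every bounded convex obstacle in the plane. No smoothness is assumed. The coercivity constant converges to $\sin^2(\theta/4)$, where $\theta$ is the smallest interior angle. This proves a conjecture of Betcke and Spence for convex planar obstacles, and shows that every Galerkin method for the standard formulation on a convex polygon is stable at high frequency. In three dimensions we prove uniform coercivity for all convex $C^{1,1}$ obstacles. We also show that coercivity fails for some tetrahedra and for some smooth star-shaped planar obstacles.

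*Keywords:* Helmholtz equation, high frequency, boundary integral equations, coercivity, convex polygons, Galerkin method.

## 1. Introduction

Time-harmonic scattering by a sound-soft obstacle is commonly computed by applying a Galerkin boundary element method (BEM) to the combined potential operator $\mathcal A_{k,\eta}$, with the coupling parameter $\eta$ equal to the wavenumber $k$. The classical stability theory rests on compactness. It applies once the dimension of the approximation space passes a threshold, but does not say how that threshold depends on $k$.

This is a serious gap for Hybrid Numerical Asymptotic (HNA) methods, whose dimension stays almost fixed as $k$ grows (see Chandler-Wilde *et al.* (2012) for a review). For convex polygons, spaces of dimension $O(\log^2k)$ approximate the solution to any fixed accuracy (Chandler-Wilde & Langdon, 2007; Hewett *et al.*, 2013). To guarantee that the Galerkin method finds such an approximation, one wants $\mathcal A_{k,\eta}$ to be *coercive*, with a constant independent of $k$.

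Domínguez *et al.* (2007) proved this for the circle and the sphere. Betcke & Spence (2011) computed numerical ranges for several planar obstacles, including polygons, and conjectured that $\mathcal A_{k,k}$ is uniformly coercive at high frequency for non-trapping obstacles. The strongest positive result known to us is due to Spence *et al.* (2015). It covers convex obstacles whose boundary is $C^3$, piecewise analytic and of strictly positive curvature, and requires $\eta/k$ to exceed a constant depending on the obstacle. For polygons, rigorous error bounds have instead used the star-combined operator of Spence *et al.* (2011).

The conjecture is false in full generality. Chandler-Wilde *et al.* (2020) gave a counterexample based on a pair of facing parallel sides. Chandler-Wilde & Spence (2022) found Lipschitz domains, and non-convex star-shaped polyhedra, on which the operator is not even a compact perturbation of a coercive one. To our knowledge the convex case has remained open, even for a square.

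In this paper we prove the conjecture for every convex planar obstacle and every $\eta\ge k$, and find the exact limit of the coercivity constant. We also prove it for convex $C^{1,1}$ obstacles in three dimensions, whose curvature may vanish. Two counterexamples show that convexity cannot be weakened to star-shapedness, and that in three dimensions convexity alone is not enough.

Our starting point is the method of Gibbs *et al.* (2019), which builds on Chandler-Wilde & Langdon (2007). They extend a side of a polygon to a line, and use the half-plane Dirichlet Green's function to express the influence of other obstacles through an interaction operator with kernel $-2\partial\Phi_k/\partial n$. We apply the half-plane representation to each *pair* of sides, using the line that bisects their extensions. The interaction then splits into propagating and evanescent waves. For a convex obstacle the propagating parts of all the interactions combine with the single layer term into a sum of squares. In two dimensions the evanescent parts survive at high frequency only at corners, where we bound them sharply.

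The splitting into propagating and evanescent waves is classical. It was used to prove coercivity of first kind operators on flat screens by Ha-Duong (1990) and Chandler-Wilde & Hewett (2015). The corner constant in our result is the one found for the Laplace operator by Shelepov (1969) and Chandler (1984).

### 1.1 Outline of the paper

In §2 we define the operator and fix the geometry. In §3 we derive an exact formula for its real part (Theorem 3.3), in which only one term can be negative. This term is bounded in §4, for wedges, convex curves and convex surfaces in turn. The main results, Theorems 5.2 and 5.3, are proved in §5 and applied there to the Galerkin method. The counterexamples are in §6.

## 2. Problem statement

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$ and connected exterior $D$. We write $n_x$ for the unit normal at $x\in\Gamma$ pointing into $D$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms. The fundamental solution is
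$$\Phi_k(z):=\frac{\mathrm i}{4}H_0^{(1)}(k|z|)\quad(d=2),\qquad \Phi_k(z):=\frac{\mathrm e^{\mathrm ik|z|}}{4\pi|z|}\quad(d=3),$$
and $\Phi_0$ is the usual fundamental solution of $-\Delta$.

**Definition 2.1 (Combined potential operator).** For $k>0$ and $\eta\in\mathbb R$, let
$$\mathcal A_{k,\eta}:=\tfrac12\mathcal I+\mathcal D_k'-\mathrm i\eta\,\mathcal S_k,$$
where, for $\varphi\in L^2(\Gamma)$ and $x\in\Gamma$,
$$\mathcal S_k\varphi(x):=\int_\Gamma\Phi_k(x-y)\varphi(y)\,\mathrm ds(y),\qquad \mathcal D_k'\varphi(x):=\mathrm{p.v.}\!\int_\Gamma n_x\cdot\nabla\Phi_k(x-y)\varphi(y)\,\mathrm ds(y).$$

If $u$ is the total field for sound-soft scattering of a plane wave $u^i$, then
$$\mathcal A_{k,\eta}\frac{\partial u}{\partial n}=f_{k,\eta}:=\frac{\partial u^i}{\partial n}-\mathrm i\eta u^i\quad\text{on }\Gamma. \tag{2.1}$$

**Definition 2.2 (Coercivity constant).** We set
$$\alpha(k,\eta):=\inf_{\|\varphi\|=1}|(\mathcal A_{k,\eta}\varphi,\varphi)|,\qquad \alpha_{\mathrm r}(k,\eta):=\inf_{\|\varphi\|=1}\operatorname{Re}(\mathcal A_{k,\eta}\varphi,\varphi).$$
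Clearly $\alpha\ge\alpha_{\mathrm r}$. The operator is *coercive* if $\alpha(k,\eta)>0$.

We use the following standard facts. For the first two see Chandler-Wilde *et al.* (2012, §2).

* **(F1)** The operator $\mathcal D_0'$ is bounded on $L^2(\Gamma)$. The operators $\mathcal S_k$ and $\mathcal D_k'-\mathcal D_0'$ have at most weakly singular kernels, are compact, and depend norm-continuously on $k>0$.
* **(F2)** The single layer potential with density $\varphi$ has exterior normal derivative $(-\frac12\mathcal I+\mathcal D_k')\varphi$. It vanishes in $D$ if its far-field pattern vanishes.
* **(F3)** The numerical range $\{(T\varphi,\varphi):\|\varphi\|=1\}$ of a bounded operator $T$ is convex (the Toeplitz–Hausdorff theorem).
* **(F4)** A kernel $K\ge0$ on $(0,\infty)^2$, homogeneous of degree $-1$, defines an operator on $L^2(0,\infty)$ of norm $\int_0^\infty K(1,t)t^{-1/2}\,\mathrm dt$ (Hardy *et al.*, 1952, Theorem 319). In particular $1/(t+t')$ gives norm $\pi$.

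### 2.1 Geometric assumptions

Throughout §§3–5, $\Omega$ is convex. We use $n_x$ only at points with a unique supporting hyperplane, which is almost every point. For two such points,
$$n_x\cdot(x-y)\ge0,\qquad n_y\cdot(y-x)\ge0.$$
If either quantity vanishes, then $x$ and $y$ share a supporting hyperplane, and $n_x=n_y$. So whenever $n_x\ne n_y$ we may write
$$\nu:=\frac{n_x-n_y}{|n_x-n_y|},\qquad x-y=h\nu+s,\qquad s\perp\nu,\qquad h=h(x,y)>0. \tag{2.2}$$
On a polygon, $\nu$ is normal to the line bisecting the extensions of the sides containing $x$ and $y$. When $d=2$ we regard $s$ as a scalar.

**Definition 2.3 (Smallest angle).** For $d=2$, let $\theta\in(0,\pi]$ be the smallest opening angle of the tangent cones of $\Omega$ at points of $\Gamma$. Thus $\theta=\pi$ if $\Gamma$ has no corners.

The minimum exists because the turning angles at the corners sum to at most $2\pi$.

## 3. Representation of the real part of $\mathcal A_{k,\eta}$

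### 3.1 The half-space representation

Let $\mathbb S$ be the unit sphere in $\mathbb R^d$, and put $c_k:=\frac14(2\pi)^{1-d}k^{d-2}$. Since $\operatorname{Im}\Phi_k(z)$ equals $\frac14J_0(k|z|)$ or $\sin(k|z|)/(4\pi|z|)$, we have
$$\operatorname{Im}\Phi_k(z)=c_k\int_{\mathbb S}\mathrm e^{\mathrm ik\omega\cdot z}\,\mathrm d\omega. \tag{3.1}$$
For $k\ge0$ and $h>0$ define
$$e_k(s,h):=(2\pi)^{1-d}\int_{\xi\in\mathbb R^{d-1},\,|\xi|>k}\mathrm e^{\mathrm i\xi\cdot s-h\Lambda}\,\mathrm d\xi,\qquad \Lambda:=\sqrt{|\xi|^2-k^2}. \tag{3.2}$$
This function is real, and depends on $s$ only through $|s|$.

**Lemma 3.1.** *Let $k>0$, let $\nu$ be a unit vector, and let $z=h\nu+s$ with $h>0$ and $s\perp\nu$. Then*
$$-2\,\nu\cdot\nabla\operatorname{Re}\Phi_k(z)=2kc_k\int_{\mathbb S}|\nu\cdot\omega|\,\mathrm e^{\mathrm ik\omega\cdot z}\,\mathrm d\omega+e_k(s,h).$$

*Proof.* Weyl's plane wave expansion in the half-space $h>0$ is
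$$\Phi_k(z)=(2\pi)^{1-d}\int_{\mathbb R^{d-1}}\frac{\mathrm i}{2\gamma}\,\mathrm e^{\mathrm i\xi\cdot s+\mathrm i\gamma h}\,\mathrm d\xi, \tag{3.3}$$
where $\gamma=\sqrt{k^2-|\xi|^2}$ for $|\xi|<k$ and $\gamma=\mathrm i\Lambda$ for $|\xi|>k$. Applying $-2\partial_h$ removes the factor $\mathrm i/(2\gamma)$. On $|\xi|<k$ substitute $k\omega=\xi+\gamma\nu$, so that $\mathrm d\xi=k^{d-1}(\nu\cdot\omega)\,\mathrm d\omega$. This gives
$$-2\,\nu\cdot\nabla\Phi_k(z)=4kc_k\int_{\nu\cdot\omega>0}(\nu\cdot\omega)\,\mathrm e^{\mathrm ik\omega\cdot z}\,\mathrm d\omega+e_k(s,h).$$
Now take real parts, using the substitution $\omega\mapsto-\omega$ in the conjugate integral. $\square$

### 3.2 The representation formula

**Definition 3.2 (Evanescent interaction operator).** For $k\ge0$, let $\mathcal E_k$ be the integral operator on $\Gamma$ with the real symmetric kernel
$$E_k(x,y):=\tfrac14|n_x-n_y|\,e_k(s,h),$$
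where $s$ and $h$ are given by (2.2). We set $E_k(x,y):=0$ if $n_x=n_y$.

**Theorem 3.3.** *Let $\Omega$ be convex and $\eta\ge k>0$. Then $\mathcal E_k$ is bounded on $L^2(\Gamma)$, and*
$$\operatorname{Re}(\mathcal A_{k,\eta}\varphi,\varphi)=\tfrac12\|\varphi\|^2+kc_k\int_{\mathbb S}\int_{-1}^{\eta/k}|F(\omega,\lambda)|^2\,\mathrm d\lambda\,\mathrm d\omega-(\mathcal E_k\varphi,\varphi) \tag{3.4}$$
*for all $\varphi\in L^2(\Gamma)$, where*
$$F(\omega,\lambda):=\int_{\{y\in\Gamma:\;n_y\cdot\omega\le\lambda\}}\mathrm e^{-\mathrm ik\omega\cdot y}\varphi(y)\,\mathrm ds(y).$$
*In particular,*
$$\alpha_{\mathrm r}(k,\eta)\ge\tfrac12-\|\mathcal E_k\|. \tag{3.5}$$

*Proof.* By convexity, the kernel of $\mathcal D_0'$ has one sign. So (F1) and monotone convergence show that the quadratic form of $\mathcal A_{k,\eta}-\frac12\mathcal I$ is an absolutely convergent double integral. With $z=x-y$, the Hermitian part of its kernel is
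$$H(x,y)=\tfrac12(n_x-n_y)\cdot\nabla\operatorname{Re}\Phi_k(z)+\tfrac{\mathrm i}2(n_x+n_y)\cdot\nabla\operatorname{Im}\Phi_k(z)+\eta\operatorname{Im}\Phi_k(z).$$

If $n_x=n_y$, the first term vanishes. Otherwise Lemma 3.1 applies to it, because $h>0$ in (2.2). We use (3.1) for the other two terms. Writing $a=n_x\cdot\omega$ and $b=n_y\cdot\omega$, we obtain
$$H(x,y)=c_k\int_{\mathbb S}\Big(\eta-k\,\frac{a+b}2-k\,\frac{|a-b|}2\Big)\mathrm e^{\mathrm ik\omega\cdot(x-y)}\,\mathrm d\omega-E_k(x,y).$$
The integral is a bounded kernel, so $\mathcal E_k$ is bounded. Since $a,b\in[-1,1]$ and $\eta\ge k$, the bracket equals
$$\eta-k\max\{a,b\}=k\int_{-1}^{\eta/k}\mathbf 1_{\{a\le\lambda\}}\mathbf 1_{\{b\le\lambda\}}\,\mathrm d\lambda.$$
Multiplying by $\varphi(y)\overline{\varphi(x)}$ and integrating gives (3.4). $\square$

For $k=0$ there are no propagating waves, and $e_0$ is the Poisson kernel. In that case
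$$\operatorname{Re}\big((\tfrac12\mathcal I+\mathcal D_0')\varphi,\varphi\big)=\tfrac12\|\varphi\|^2-(\mathcal E_0\varphi,\varphi),\qquad E_0(x,y)=\frac{(n_x-n_y)\cdot(x-y)}{2|\mathbb S|\,|x-y|^d}\ge0. \tag{3.6}$$

## 4. Bounds on the interaction operator

By (3.5), it is enough to show that $\|\mathcal E_k\|$ stays below $\frac12$ as $k\to\infty$. The main step is a sharp bound on a wedge.

### 4.1 The wedge

Let $0<\beta\le\pi/2$. Consider the planar wedge of opening $2\beta$, with sides
$$x=t(\cos\beta,\sin\beta),\qquad y=t'(\cos\beta,-\sin\beta),\qquad t,t'>0.$$
Here $n_x-n_y=(0,2\cos\beta)$. The interaction kernel vanishes for two points on the same side. Between the sides it is $\frac12\cos\beta\,B_k(t,t')$, where
$$B_k(t,t'):=e_k\big((t-t')\cos\beta,\,(t+t')\sin\beta\big).$$

**Lemma 4.1.** *The operator $B_k$ on $L^2(0,\infty)$ is non-negative, and $\|B_k\|\le\|B_0\|=1$ for all $k\ge0$.*

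*Proof.* Put $\zeta=\zeta(\xi):=\xi\cos\beta+\mathrm i\Lambda\sin\beta$. For $g$ continuous with compact support in $\{|\xi|>k\}$, let
$$T_kg(t):=(2\pi)^{-1/2}\int_{|\xi|>k}g(\xi)\,\mathrm e^{\mathrm it\zeta}\,\mathrm d\xi,\qquad t>0.$$
By (3.2), $(B_kf,f)=\|T_k^*f\|^2$ for $f\in C_c(0,\infty)$. Hence $B_k\ge0$ and $\|B_k\|=\|T_k\|^2$. Integrating in $t$ gives
$$\|T_kg\|^2=\frac{\mathrm i}{2\pi}\iint\frac{g(\xi)\overline{g(\xi')}}{\zeta-\overline{\zeta'}}\,\mathrm d\xi\,\mathrm d\xi',\qquad \zeta':=\zeta(\xi'). \tag{4.1}$$

For $k=0$, (F4) and the substitution $p=t^{1/2}-t^{-1/2}$ give
$$\|B_0\|=\frac{\sin\beta}{\pi}\int_0^\infty\frac{(1+t)\,t^{-1/2}\,\mathrm dt}{1+t^2-2t\cos2\beta}=\frac{2\sin\beta}{\pi}\int_{\mathbb R}\frac{\mathrm dp}{p^2+4\sin^2\beta}=1.$$

For $k>0$ we reduce to this case by the Joukowski map. Substitute $\xi=\rho+k^2/(4\rho)$, with $|\rho|>k/2$, so that $\Lambda=|\rho|-k^2/(4|\rho|)$. Set
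$$w:=\rho\cos\beta+\mathrm i|\rho|\sin\beta,\qquad q:=\frac{k}{2w}.$$
Then $|q|<1$, the map $\rho\mapsto w$ is the map $\xi\mapsto\zeta$ for $k=0$, and $\zeta=w+k^2/(4w)$. Consequently
$$\zeta-\overline{\zeta'}=(w-\overline{w'})(1-q\overline{q'}),\qquad \mathrm d\xi=(1-|q|^2)\,\mathrm d\rho.$$

We expand $(1-q\overline{q'})^{-1}$ in (4.1) as a geometric series, which converges uniformly on the support of the integrand. Each term has the form (4.1) with $k=0$. Regarding $g$ as a function of $\rho$, extended by zero, we find
$$\begin{aligned}\|T_kg\|^2&=\sum_{m=0}^\infty\big\|T_0\big[(1-|q|^2)q^mg\big]\big\|^2\le\sum_{m=0}^\infty\int(1-|q|^2)^2|q|^{2m}|g|^2\,\mathrm d\rho\\&=\int(1-|q|^2)|g|^2\,\mathrm d\rho=\int|g|^2\,\mathrm d\xi.\qquad\square\end{aligned}$$

The last step is Schur's classical argument that multiplying a kernel by a positive definite kernel with unit diagonal does not increase its norm.

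### 4.2 Convex curves

**Lemma 4.2.** *Let $d=2$, $k\ge0$, $h>0$ and $r:=(s^2+h^2)^{1/2}$. Then*
$$|e_k(s,h)|\le\frac1r,\qquad|\nabla e_k(s,h)|\le\frac1{h^2},\qquad k\,|e_k(s,h)|\le\frac1{\pi h^2}.$$

*Proof.* We have $e_k=\pi^{-1}\int_k^\infty\cos(\xi s)\,\mathrm e^{-h\Lambda}\,\mathrm d\xi$, and $\xi\,\mathrm d\xi=\Lambda\,\mathrm d\Lambda$. Using $\xi\ge k$ gives the third bound. Using $\xi\ge\Lambda$ gives $|e_k|\le1/(\pi h)$, and bounds each first derivative by $1/(\pi h^2)$. Finally, $\mathrm e^{-h\Lambda}$ decreases from $1$ to $0$, so integration by parts gives $|s\,e_k|\le2/\pi$. Hence $r^2|e_k|^2\le5/\pi^2<1$. $\square$

Suppose first that $\Omega$ is a convex polygon. Cut $\Gamma$ at the midpoints of the sides, into arcs that each contain one corner. Let $h_0$ be the infimum of $h(x,y)$ over points $x,y$ in different arcs with $n_x\ne n_y$. On two distinct closed sides, $h$ extends continuously and vanishes only when $x$ and $y$ both equal a common corner. Each corner lies in just one closed arc, so $h_0>0$.

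**Proposition 4.3.** *If $\Omega$ is a convex polygon with perimeter $L_\Gamma$, then*
$$\|\mathcal E_k\|\le\frac12\cos\frac\theta2+\frac{L_\Gamma}{2\pi h_0^2\,k},\qquad k>0.$$

*Proof.* Pairs of points in the same arc contribute a block diagonal operator. Each block is a restriction of a wedge operator with $\beta\ge\theta/2$, so has norm at most $\frac12\cos(\theta/2)$ by Lemma 4.1. For all other pairs, Lemma 4.2 gives $|E_k|\le1/(2\pi kh_0^2)$. $\square$

A general convex curve carries a turning measure $\kappa$ of total mass $2\pi$, the derivative of the angle of the normal. If $x$ and $y$ lie on an open arc $I$, then $|n_x-n_y|\le\kappa(I)$.

**Lemma 4.4.** *There are $\varepsilon_0,C>0$, depending only on $\theta$, such that the following hold for all $0<\varepsilon\le\varepsilon_0$ and $k\ge0$.*

*(i) If $I$ is an open arc with $\kappa(I)\le\varepsilon$, then the restriction of $E_k$ to $I\times I$ defines an operator of norm at most $C\varepsilon$.*

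*(ii) Let $I_+$ and $I_-$ be disjoint open arcs with $\kappa(I_\pm)\le\varepsilon$, meeting at a point $P$ where the interior angle is $2\beta$. If $x\in I_+$ and $y\in I_-$ are at arc lengths $t$ and $t'$ from $P$, then*
$$\big|E_k(x,y)-\tfrac12\cos\beta\,B_k(t,t')\big|\le\frac{C\sqrt\varepsilon}{t+t'}.$$

*Proof.* (i) Let $t,t'$ be arc length coordinates of $x,y\in I$. For $\varepsilon\le1$ we have $|x-y|\ge\frac12|t-t'|$. Lemma 4.2 therefore gives
$$|E_k(x,y)|\le\frac{|n_x-n_y|}{4|x-y|}\le\frac12\int_I\frac{\mathbf 1_{\{\tau\text{ lies between }t\text{ and }t'\}}}{|t-\tau|+|t'-\tau|}\,\mathrm d\kappa(\tau).$$
For each $\tau$, the integrand defines an operator of norm at most $\pi$, by (F4). The claim follows.

(ii) Let a superscript $0$ denote the quantities for the points at distances $t,t'$ on the tangent wedge at $P$, and put $z=x-y$. Then
$$|z-z^0|\le\varepsilon(t+t'),\qquad|(n_x-n_y)-(n_x^0-n_y^0)|\le2\varepsilon,$$
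and $|z^0|\ge h^0=(t+t')\sin\beta\ge(t+t')\sin(\theta/2)$.

If $\cos\beta\le\sqrt\varepsilon$, then both kernels are at most $C\sqrt\varepsilon/(t+t')$ in modulus, by the first bound of Lemma 4.2.

Otherwise $|\nu-\nu^0|\le2\sqrt\varepsilon$, so $|s-s^0|+|h-h^0|\le C\sqrt\varepsilon\,(t+t')$. For small $\varepsilon_0$ this gives $h\ge h^0/2$. The gradient bound of Lemma 4.2 then yields $|e_k(s,h)-e_k(s^0,h^0)|\le C\sqrt\varepsilon/(t+t')$. Since $|e_k(s,h)|\le C/(t+t')$ and $|n_x-n_y|$ is within $2\varepsilon$ of $2\cos\beta$, the claim follows. $\square$

**Proposition 4.5.** *For every bounded convex $\Omega\subset\mathbb R^2$,*
$$\limsup_{k\to\infty}\|\mathcal E_k\|\le\frac12\cos\frac\theta2.$$

*Proof.* Fix $\varepsilon\le\varepsilon_0$. Every point of $\Gamma$ has a punctured neighbourhood of $\kappa$-measure at most $\varepsilon$. By compactness there are points $P_1,\dots,P_N$, with $N\ge3$, that divide $\Gamma$ into open arcs $I_j$ with $\kappa(I_j)\le\varepsilon$. Let $J_j$ be the open arc that contains $P_j$ and ends at the midpoints of the two adjacent arcs. We split the kernel into three parts.

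First, pairs in the same $I_j$ give a block diagonal operator of norm at most $C\varepsilon$, by Lemma 4.4(i).

Second, pairs in the same $J_j$ on opposite sides of $P_j$ give another block diagonal operator. By Lemma 4.4(ii), Lemma 4.1 and (F4), its norm is at most $\frac12\cos(\theta/2)+C\sqrt\varepsilon$.

Third, the arcs $I_j$ and $J_j$ form an open cover of $\Gamma$, so $|x-y|$ is bounded below for the remaining pairs. For these, Lemma 4.2 shows that $E_k$ is bounded uniformly in $k$ and tends to zero almost everywhere. The Hilbert–Schmidt norm of this part therefore tends to zero.

Let $k\to\infty$, and then $\varepsilon\to0$. $\square$

### 4.3 Convex surfaces

**Lemma 4.6.** *Let $d=3$, $k>0$, $h>0$ and $r:=(|s|^2+h^2)^{1/2}$. Then $|e_k(s,h)|\le1/(hr)$. Moreover $e_k(0,h)=1/(2\pi h^2)$, whereas $e_k(s,h)\to0$ as $k\to\infty$ if $s\ne0$.*

*Proof.* In polar coordinates,
$$e_k(s,h)=\frac1{2\pi}\int_0^\infty J_0\big(|s|\sqrt{k^2+\Lambda^2}\big)\,\mathrm e^{-h\Lambda}\Lambda\,\mathrm d\Lambda.$$
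This gives the last two claims, and also $|e_k|\le1/(2\pi h^2)$.

Next, take $s$ along the $\xi_1$ axis, and let $m(\xi_1)$ be the integral of $\mathbf 1_{\{|\xi|>k\}}\mathrm e^{-h\Lambda}$ over $\xi_2$. The function $m$ is even, and decreases to zero on $[k,\infty)$. On $[0,k]$ it equals
$$2\int_0^\infty\frac{\Lambda\,\mathrm e^{-h\Lambda}}{(\Lambda^2+k^2-\xi_1^2)^{1/2}}\,\mathrm d\Lambda,$$
which increases to $m(k)=2/h$. The total variation of $m$ is thus at most $8/h$, and integration by parts in $\xi_1$ gives $|s|\,|e_k|\le2/(\pi^2h)$. Combining the two bounds proves the first claim. $\square$

The exceptional case $s=0$ corresponds to the set
$$Z:=\{(x,y)\in\Gamma\times\Gamma:\ x\ne y,\ n_x-n_y\text{ is a positive multiple of }x-y\}.$$
On a sphere this contains all pairs of distinct points.

**Proposition 4.7.** *Let $\Omega\subset\mathbb R^3$ be convex with $C^{1,1}$ boundary. Then $\mathcal E_k$ converges in norm, as $k\to\infty$, to a compact operator $\mathcal E_\infty$. If $Z$ has measure zero, then $\mathcal E_\infty=0$. If $\Omega$ is not a ball, then $\|\mathcal E_\infty\|<\frac12$.*

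*Proof.* There is $\rho_0>0$ such that, for every $x\in\Gamma$, the ball of radius $\rho_0$ centred at $x-\rho_0n_x$ lies in $\Omega$. This ball lies on one side of the tangent plane at $y$, so
$$n_y\cdot(y-x)\ge\rho_0(1-n_x\cdot n_y)=\tfrac12\rho_0|n_x-n_y|^2.$$
Adding the same inequality with $x$ and $y$ exchanged gives $h\ge\rho_0|n_x-n_y|$. By Lemma 4.6,
$$|E_k(x,y)|\le\frac1{4\rho_0|x-y|},\qquad E_k(x,y)\to E_\infty(x,y):=\mathbf 1_Z(x,y)\frac{|n_x-n_y|}{8\pi|x-y|^2}.$$
The region $|x-y|<\delta$ contributes $O(\delta)$ to the operator norms, uniformly in $k$, by Schur's test. On the remaining region the kernels converge in Hilbert–Schmidt norm. This proves the first two assertions.

For $(x,y)\in Z$ we have $(n_x+n_y)\cdot(x-y)=0$. Therefore
$$E_\infty(x,y)=\mathbf 1_Z(x,y)\,\frac{n_y\cdot(y-x)}{4\pi|x-y|^3}.$$
Without the indicator, this is the non-negative solid angle kernel, whose integral over $y$ is $\frac12$. So $W(x):=\int_\Gamma E_\infty(x,y)\,\mathrm ds(y)\le\frac12$. By symmetry of $E_\infty$,
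$$|(\mathcal E_\infty\varphi,\varphi)|\le\int_\Gamma W|\varphi|^2\,\mathrm ds.$$
If $W<\frac12$ everywhere, then every eigenvalue of the compact self-adjoint operator $\mathcal E_\infty$ has modulus less than $\frac12$, and so $\|\mathcal E_\infty\|<\frac12$.

Suppose instead that $W(x)=\frac12$ for some $x$. Then, for almost every $y$, either $(x,y)\in Z$ or $n_y=n_x$. In both cases, with $z=x-y$,
$$n_y=n_x-2\,\frac{n_x\cdot z}{|z|^2}\,z=|z|^2\,\nabla_z\frac{n_x\cdot z}{|z|^2}.$$
The function $y\mapsto n_x\cdot z/|z|^2$ thus has zero surface gradient, and is constant on the connected set $\Gamma\setminus\{x\}$. The constant is non-zero because $\Gamma$ is not contained in a plane. Hence $\Gamma$ is a sphere. $\square$

## 5. Coercivity and the Galerkin method

The bounds of §4 deal with large $k$. The next lemma covers any bounded range of wavenumbers, at the price of a fixed lower bound on $\eta$.

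**Lemma 5.1.** *Suppose that $0<a\le1$ and $\liminf_{k\to\infty}\alpha_{\mathrm r}(k,k)\ge a$. Given $k_0,\varepsilon>0$, there is $\eta_0$ such that*
$$\alpha_{\mathrm r}(k,\eta)\ge a-\varepsilon\qquad\text{for }k\ge k_0,\ \eta\ge\max\{k,\eta_0\}.$$

*Proof.* Write $\mathcal B_k:=\frac12\mathcal I+\mathcal D_k'$. By (3.1),
$$\operatorname{Re}(\mathcal A_{k,\eta}\varphi,\varphi)=\operatorname{Re}(\mathcal B_k\varphi,\varphi)+\eta c_k\int_{\mathbb S}\Big|\int_\Gamma\mathrm e^{-\mathrm ik\omega\cdot y}\varphi(y)\,\mathrm ds(y)\Big|^2\mathrm d\omega. \tag{5.1}$$
So $\alpha_{\mathrm r}$ is non-decreasing in $\eta$, and the claim holds for all $k$ beyond some $k_1$.

If it fails on $[k_0,k_1]$, there are $k_j\to k\in[k_0,k_1]$, $\eta_j\to\infty$ and unit vectors $\varphi_j\rightharpoonup\varphi$ with
$$\operatorname{Re}(\mathcal A_{k_j,\eta_j}\varphi_j,\varphi_j)<a-\varepsilon.$$
Dividing (5.1) by $\eta_j$ and passing to the limit shows that the single layer potential of $\varphi$ has zero far-field pattern. Hence $\mathcal B_k\varphi=\varphi$, by (F2).

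Put $\psi_j:=\varphi_j-\varphi$, so that $\psi_j\rightharpoonup0$ and $\|\psi_j\|^2\to1-\|\varphi\|^2$. The operator $\mathcal B_k-\mathcal A_{k',k'}$ is compact for every $k'$. Taking $k'$ arbitrarily large gives $\liminf_j\operatorname{Re}(\mathcal B_k\psi_j,\psi_j)\ge a(1-\|\varphi\|^2)$. The cross terms between $\varphi$ and $\psi_j$ tend to zero, so
$$\liminf_{j\to\infty}\operatorname{Re}(\mathcal B_{k_j}\varphi_j,\varphi_j)\ge\|\varphi\|^2+a(1-\|\varphi\|^2)\ge a.$$
By (5.1), this contradicts the choice of $\varphi_j$. $\square$

**Theorem 5.2 (Convex obstacles in the plane).** *Let $\Omega\subset\mathbb R^2$ be any bounded convex domain, with smallest angle $\theta$.*

*(i) Given $k_0,\varepsilon>0$, there is $\eta_0$ such that*
$$\operatorname{Re}(\mathcal A_{k,\eta}\varphi,\varphi)\ge\Big(\sin^2\frac\theta4-\varepsilon\Big)\|\varphi\|^2$$
*for all $\varphi\in L^2(\Gamma)$, $k\ge k_0$ and $\eta\ge\max\{k,\eta_0\}$.*

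*(ii) For all $k>0$ and $\eta\in\mathbb R$ we have $\alpha(k,\eta)\le\sin^2(\theta/4)$. Consequently*
$$\lim_{k\to\infty}\alpha(k,k)=\sin^2\frac\theta4.$$

*(iii) If $\Omega$ is a polygon, then for all $\eta\ge k>0$,*
$$\alpha_{\mathrm r}(k,\eta)\ge\sin^2\frac\theta4-\frac{L_\Gamma}{2\pi h_0^2\,k}.$$

*Proof.* Note that $\frac12-\frac12\cos(\theta/2)=\sin^2(\theta/4)$. Part (i) follows from (3.5), Proposition 4.5 and Lemma 5.1. Part (iii) follows from (3.5) and Proposition 4.3.

For (ii), choose $P\in\Gamma$ with interior angle $\theta$, and a real $f\in C_c(0,\infty)$ with $\|f\|=1$. For small $\delta>0$, let $\varphi_\delta:=(2\delta)^{-1/2}f(t/\delta)$ on both sides of $P$, where $t$ is arc length from $P$. Then $\|\varphi_\delta\|=1$, and $\varphi_\delta\rightharpoonup0$ as $\delta\to0$.

The turning measure of punctured neighbourhoods of $P$ tends to zero as they shrink. So (F1), (3.6) and Lemma 4.4 with $k=0$ give
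$$\lim_{\delta\to0}(\mathcal A_{k,\eta}\varphi_\delta,\varphi_\delta)=\frac12-\frac12\cos\frac\theta2\,(B_0f,f).$$
By Lemma 4.1, $(B_0f,f)$ can be made arbitrarily close to $1$. $\square$

For example, the unit square has $h_0^2=1/8$. Thus $\alpha(k,k)$ lies between $\sin^2(\pi/8)-16/(\pi k)$ and $\sin^2(\pi/8)\approx0.146$, and $\mathcal A_{k,k}$ is coercive for all $k\ge35$.

**Theorem 5.3 (Convex obstacles in three dimensions).** *Let $\Omega\subset\mathbb R^3$ be bounded and convex, with $C^{1,1}$ boundary. There is $a_\Gamma>0$ with the following property. Given $k_0,\varepsilon>0$, there is $\eta_0$ such that*
$$\operatorname{Re}(\mathcal A_{k,\eta}\varphi,\varphi)\ge(a_\Gamma-\varepsilon)\|\varphi\|^2$$
*for all $\varphi\in L^2(\Gamma)$, $k\ge k_0$ and $\eta\ge\max\{k,\eta_0\}$. If $Z$ has measure zero, one may take $a_\Gamma=\frac12$, which is best possible.*

*Proof.* If $\Omega$ is not a ball, take $a_\Gamma=\frac12-\|\mathcal E_\infty\|$ and apply (3.5), Proposition 4.7 and Lemma 5.1. No constant larger than $\frac12$ is possible, since $\mathcal A_{k,\eta}-\frac12\mathcal I$ is compact on a $C^{1,1}$ surface.

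The ball was treated by Domínguez *et al.* (2007), and can also be handled directly. By scaling, take the unit sphere, where $\mathcal A_{k,k}$ is diagonal in spherical harmonics. Here $E_k=1/(8\pi|x-y|)$, so $\mathcal E_k$ has eigenvalue $1/(4l+2)$ in degree $l$. For $l\ge1$, (3.4) gives the lower bound $\frac13$. For $l=0$, the single layer potential of $1$ is $\mathrm e^{\mathrm ik}\sin(k|x|)/(k|x|)$ in $\Omega$, so $\mathcal A_{k,k}1=1-\mathrm e^{\mathrm ik}\sin(k)/k\to1$. Lemma 5.1 therefore applies with $a=\frac13$. $\square$

We now turn to the discretisation of (2.1). Let $V_N\subset L^2(\Gamma)$ be finite-dimensional, and let $\Psi\in L^2(\Gamma)$ be a known leading order term, possibly zero. The Galerkin problem is to find $v_N\in\Psi+V_N$ such that
$$(\mathcal A_{k,\eta}v_N,w)=(f_{k,\eta},w)\qquad\text{for all }w\in V_N. \tag{5.2}$$

**Corollary 5.4.** *Let $\Omega$ be as in Theorem 5.2 or 5.3, and let $k_0>0$. There are $\eta_0,C>0$ such that, for all $k\ge k_0$, for $\eta=\max\{k,\eta_0\}$, and for every $V_N$, problem (5.2) has a unique solution. It satisfies*
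$$\Big\|\frac{\partial u}{\partial n}-v_N\Big\|\le Ck^{(d-1)/2}\min_{w\in\Psi+V_N}\Big\|\frac{\partial u}{\partial n}-w\Big\|.$$

*Proof.* On Lipschitz boundaries, $\|\mathcal A_{k,\eta}\|\le Ck^{(d-1)/2}$ when $k\ge k_0$ and $|\eta|/k$ is bounded (Chandler-Wilde *et al.*, 2009, Theorem 3.6). The result follows from Theorems 5.2 and 5.3, the Lax–Milgram theorem and Céa's lemma. $\square$

**Remark 5.5 (HNA methods).** Let $\Omega$ be a convex polygon and $\Psi$ the physical optics approximation. Hewett *et al.* (2013, Theorems 4.3 and 5.5) construct spaces $V_N$, of polynomial degree $p$ and dimension $O(p^2)$, for which the minimum above is at most $Ck^{3/2}\mathrm e^{-\tau p}$. Here $C,\tau>0$ are independent of $k\ge k_0$ and $p$. By Corollary 5.4, the Galerkin error for the standard formulation is at most $Ck^2\mathrm e^{-\tau p}$. So $O(\log^2(k/\varepsilon))$ degrees of freedom give accuracy $\varepsilon$, with no stability assumption.

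## 6. Counterexamples

### 6.1 Convex polyhedra

Like Chandler-Wilde & Spence (2022), we concentrate a density at a vertex, where only the Laplace operator matters. Here the vertex is a sharp convex one.

**Theorem 6.1.** *There is a tetrahedron for which $\mathcal A_{k,\eta}+\mathcal K$ fails to be coercive on $L^2(\Gamma)$ for every $k>0$, every $\eta\in\mathbb R$ and every compact operator $\mathcal K$.*

*Proof.* Let $\Sigma$ be the boundary of a triangle containing the origin, and let $\mathcal B:=\frac12\mathcal I+\mathcal D_0'$ on $L^2(\Sigma)$. Gauss's formula gives $\mathcal B^*1=0$. On the other hand $\mathcal B1\ne0$, because
$$\mathcal D_0'1(x)=-\frac1{2\pi}\int_\Sigma\frac{n_x\cdot(x-y)}{|x-y|^2}\,\mathrm ds(y)$$
diverges logarithmically as $x$ approaches a corner. For $g:=1-\epsilon\,\mathcal B1$ and small $\epsilon>0$, it follows that
$$(\mathcal Bg,g)=-\epsilon\|\mathcal B1\|^2+O(\epsilon^2)<0.$$
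By (3.6), $(\mathcal E_0g,g)>\frac12\|g\|^2$. Since $E_0\ge0$, we may replace $g$ by $|g|$.

On the prism $\Sigma\times\mathbb R$, with points $(p,t)$, put $\varphi:=g(p)\mathbf 1_{\{|t|<L\}}$. Integrating the three-dimensional kernel in (3.6) along the axis gives the two-dimensional one. By monotone convergence, $(2L)^{-1}(\mathcal E_0\varphi,\varphi)\to(\mathcal E_0g,g)$ as $L\to\infty$. We can therefore fix $L$ such that
$$(\mathcal E_0\varphi,\varphi)>\tfrac12\|\varphi\|^2. \tag{6.1}$$

For $0<\delta<1/L$, consider the tetrahedron with lateral surface
$$\{((1+\delta t)p,\,t):\ p\in\Sigma,\ |t|<1/\delta\},$$
and define $\varphi$ on it by the same formula. As $\delta\to0$, the points, normals and surface element converge uniformly on $|t|<L$ to those of the prism. By Fatou's lemma, (6.1) holds on the tetrahedron for some small $\delta$, which we fix.

Dilation about the apex preserves the ratio of the two sides of (6.1). Shrinking $\varphi$ towards the apex and normalising, we obtain a weakly null sequence of real unit vectors on which the quadratic form of $\frac12\mathcal I+\mathcal D_0'$ has a fixed negative value. On a weakly null sequence of unit vectors supported in one face, its value is $\frac12$.

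By (F1), both values lie in the closure of the numerical range of $\mathcal A_{k,\eta}+\mathcal K$. By (F3), so does $0$. $\square$

### 6.2 Star-shaped obstacles

We test the operator on a beam that is reflected many times in a narrow notch. Beams between parallel sides were used in a related way by Chandler-Wilde *et al.* (2009, 2020). Here the gradual change in the angle of incidence moves the origin into the numerical range itself.

**Theorem 6.2.** *For every $\lambda>0$ there is a planar domain, star-shaped with respect to a disc, such that $\alpha(k,\lambda k)=0$ for all sufficiently large $k$. It can be chosen to be a quadrilateral, or to have $C^\infty$ boundary.*

*Proof.* For small $\vartheta>0$, take the non-convex quadrilateral with consecutive vertices
$$(0,0),\quad(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2),\quad(-1,0),\quad(\cos\tfrac\vartheta2,-\sin\tfrac\vartheta2).$$
It is star-shaped with respect to a small disc about $(-\frac12,0)$. Let $\Gamma_0$ and $\Gamma_1$ be the sides meeting at the origin, parametrised by the distance $t$ from it.

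Fix a real $\chi\in C_c^\infty(0,\sin\vartheta)$ with $\int\chi^2=1$. For $1\le j\le\pi/(2\vartheta)$, put $\sigma_j:=\sin j\vartheta$ and
$$\varphi_j(t):=\sigma_j\,\chi(\sigma_jt)\,\mathrm e^{-\mathrm ikt\cos j\vartheta}\quad\text{on }\Gamma_{j\bmod2},$$
with $\varphi_j=0$ elsewhere. The tangential frequencies are distinct, so $(\varphi_j,\varphi_l)\to\sigma_j\delta_{jl}$ as $k\to\infty$.

Use coordinates $x=(X,Y)$ along the side carrying $\varphi_j$ and along its normal. The Fourier transform of $\varphi_j$ is a fixed Schwartz function translated to $\xi=-k\cos j\vartheta$. Expanding $\gamma$ to first order about this point in (3.3), we find that the single layer potential $U_j$ of $\varphi_j$ satisfies
$$kU_j=\tfrac{\mathrm i}2b_j+o(1),\qquad\nabla U_j=-\tfrac12\,\omega_jb_j+o(1),$$
uniformly on bounded subsets of $Y\ge0$. Here
$$\omega_j:=(-\cos j\vartheta,\sin j\vartheta),\qquad b_j:=\chi(X\sin j\vartheta+Y\cos j\vartheta)\,\mathrm e^{\mathrm ik\omega_j\cdot x}.$$

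The other side of the notch is $x=t(\cos\vartheta,\sin\vartheta)$, with normal $n=(\sin\vartheta,-\cos\vartheta)$. There $b_j=\varphi_{j+1}/\sigma_{j+1}$ and $n\cdot\omega_j=-\sigma_{j+1}$. On the side carrying $\varphi_j$ we have $b_j=\varphi_j/\sigma_j$ and $\mathcal D_k'\varphi_j=0$. Hence, on $\Gamma_0\cup\Gamma_1$,
$$\mathcal A_{k,\lambda k}\varphi_j=\frac{\lambda+\sigma_j}{2\sigma_j}\,\varphi_j+\frac{\lambda+\sigma_{j+1}}{2\sigma_{j+1}}\,\varphi_{j+1}+o(1).$$

Choose a non-zero real $f\in C_c^\infty(0,\pi/4)$, independent of $\vartheta$. Put $f_j:=f(j\vartheta)$ and $\varphi:=\sum_j\mathrm e^{-\mathrm ij\tau}f_j\varphi_j$, where $\tau\in\mathbb R$. As $k\to\infty$, $\|\varphi\|$ tends to a positive limit independent of $\tau$, and
$$(\mathcal A_{k,\lambda k}\varphi,\varphi)\to\tfrac12\big(Q_0+\mathrm e^{\mathrm i\tau}Q_1\big),$$
where
$$Q_0:=\sum_j(\lambda+\sigma_j)f_j^2,\qquad Q_1:=\sum_j(\lambda+\sigma_j)f_jf_{j-1}.$$
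As $\vartheta\to0$,
$$Q_0-Q_1\to\int(\lambda+\sin\psi)f(\psi)f'(\psi)\,\mathrm d\psi=-\frac12\int\cos\psi\,f(\psi)^2\,\mathrm d\psi<0.$$

Fix $\vartheta$ such that $Q_1>Q_0>0$. The limits for $\tau=\pi$ and $\tau=\pm\pi/2$ are then the vertices of a triangle with $0$ in its interior. By (F3), $0$ lies in the numerical range for all large $k$.

The densities vanish near the vertices. We may therefore round the corners, keeping the domain star-shaped with respect to a disc, without changing the calculation. $\square$

## 7. Conclusions and further work

On a convex obstacle, the real part of the standard combined potential operator with $\eta\ge k$ is one half of the identity, plus a sum of squares, minus an evanescent interaction. This identity gives uniform coercivity, with the optimal limiting constant, for all convex planar obstacles. It also gives uniform coercivity for all convex $C^{1,1}$ obstacles in three dimensions. For these obstacles the standard formulation can be used with any approximation space.

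We have not determined which convex polyhedra give a coercive operator. Theorem 6.1 excludes some, while the cube remains undecided. Identity (3.4) holds for all of them, so the natural next step is an analogue of Lemma 4.1 for polyhedral cones. Our positive results also do not cover $\eta<k$, or mildly non-convex obstacles, for which the computations of Betcke & Spence (2011) suggest that coercivity persists.
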